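\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stochastic theory of optical gyration in nonlinear birefringent media: A rate formula uniform in the dissipation and the linear birefringence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak--noise limit is solved for the Fokker--Planck (FP) equation of the Stokes parameters with optical gyration, where the Hamiltonian depends on the azimuth. According to the sign of the nonlinear birefringence, the slow process is either a switching of handedness or a diffusion of the rotation angle. Both are shown to be governed by one quantity, the conductance of a barrier on the Poincar\'e sphere. It is evaluated in two steps: (i) For weak linear birefringence it is inversely proportional to the diffusion constant of a Brownian pendulum. This solves the crossover from optical rotation to gyration at arbitrary dissipation. (ii) For a developed saddle point the turnover formula of Mel'nikov is proved, uniformly in the dissipation. Together these give a single formula whose relative error tends to zero uniformly over all dissipation strengths and over every compact part of the bistable region. The results apply equally to a uniaxial magnetic particle in an oblique field.
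\end{abstract}

\maketitle

\section{Introduction}

Noise--activated motion over a barrier is a common problem of chemical kinetics, magnetism and optics. For polarized light in a nonlinear birefringent medium, Tsuchida and Kuratsuji~\cite{TK} derived a Fokker--Planck (FP) equation on the Poincar\'e sphere. They applied it to the optical rotation, where the Hamiltonian is axially symmetric, and obtained approximations to the transition probability and the relaxation length. The optical gyration was left open. In that case the precession does not drop out, and the eigenvalue problem is not self--adjoint.

The same equation describes a fine magnetic particle, and the most advanced results are found in that field (see the review~\cite{CK}). Brown gave the rate for axial symmetry~\cite{Brown63} and for a developed saddle point at moderate or strong damping~\cite{Brown79}. Klik and Gunther treated weak damping~\cite{KG}. The turnover between these regimes is described by the formula of Mel'nikov and Meshkov~\cite{Mel,MM}, adapted to spins in Refs.~\cite{CGM,Dej}. That formula rests on a formal boundary--layer argument, and it fails near axial symmetry. The closest work to ours is that of Garanin, Kennedy, Crothers and Coffey~\cite{GKCC}. They wrote down the two--parameter equation for the nearly axial case. They solved it at strong damping, approximately at weak damping, and to second order in the transverse field. We also mention the rigorous Eyring--Kramers laws for irreversible diffusions~\cite{LMS,LPM,LS,LRS,Nectoux}. These keep the damping fixed as the noise vanishes, so they reach neither the turnover nor the axial crossover.

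In this paper we obtain the rate in all these regimes, and between them, with a proof that is uniform in the dissipation. The argument has two parts:
(i) The nearly axial problem is solved at arbitrary damping by mapping it to the diffusion of a Brownian pendulum. The map is a version of the Keller--Dykhne duality of planar conductors~\cite{Keller,Dykhne,Milton}.
(ii) The turnover formula is proved for a developed saddle point.
To our knowledge the formula in (i), the proof in (ii), and the resulting uniform formula (\ref{main}) are new.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:cond} reduces the observable rates to a conductance. Section~\ref{sec:app} evaluates it for the optical gyration. Three longer derivations are placed in the appendices.

\section{Preliminary}
\label{sec:pre}

\subsection{The FP equation on the Poincar\'e sphere}

We start from the equations of Ref.~\cite{TK},
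\begin{equation}
 \frac{\partial P}{\partial z}=\frac h2\nabla^2P+\frac{\nabla\cdot[(\mu\nabla H+J\nabla H)P]}{1+\mu^2},
 \qquad H=\frac2\lambda(\alpha S_x+\beta S_y+\gamma S_z)+BS_z^2 .
 \label{FP}
\end{equation}
Here $\nabla$ acts on the unit sphere, $J{\bf v}={\bf S}\times{\bf v}$, and $\mu>0$ is the dissipation coefficient. Reference~\cite{TK} takes $B>0$, and we allow both signs. The stationary solution is $e^{-H/T}$ with $T=h(1+\mu^2)/2\mu$. Put
\[
 \kappa=\frac1\mu,\qquad \sigma=\frac{|B|}{T},\qquad
 b_\parallel=\frac{\gamma}{\lambda B},\qquad b_\perp=\frac{\sqrt{\alpha^2+\beta^2}}{\lambda|B|}.
\]
With $x=\cos\theta$ and a suitable origin of the azimuth $\phi$, we have $H=BW$, where
\[
 W=x^2+2b_\parallel x+2b_\perp\sqrt{1-x^2}\cos\phi .
\]
Optical rotation is the case $b_\perp=0$, and gyration is the case $b_\perp>0$.

Throughout, $b=(b_\parallel,b_\perp)$ lies in a compact subset $\mathcal K$ of the Stoner--Wohlfarth region~\cite{SW}
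\[
 |b_\parallel|^{2/3}+b_\perp^{2/3}<1,\qquad b_\perp\ge0 .
\]
For $b_\perp>0$ the function $-W$ then has two minima, one saddle point and one maximum, all nondegenerate. For $b_\perp=0$ the last two merge into the circle $x=-b_\parallel$. Let $W_s$ be the saddle value, and define
\[
 U=\sigma(W_s-W),\qquad \xi=\tfrac12\max U,\qquad w=(1-b_\parallel^2)\sqrt{2\sigma},\qquad \eta=\mu w .
\]
Up to a constant, $H/T=U$ for $B<0$ and $H/T=-U$ for $B>0$. The set $U<0$ consists of two wells $\mathcal W_1,\mathcal W_2$, and we write $Z_i=\int_{\mathcal W_i}e^{-U}d\Omega$.

For $B<0$ the backward operator of Eq.~(\ref{FP}) is $(h/2)L$, where
\[
 Lf=e^{U}\nabla\cdot[e^{-U}(1-\kappa J)\nabla f]=\nabla^2f-\nabla U\cdot\nabla f+\kappa\{U,f\}
\]
and $\{f,g\}=\nabla f\cdot J\nabla g$. The associated form is
\[
 a(f,g)=\int e^{-U}\big(\nabla f\cdot\nabla g+\kappa\{f,g\}\big)\,d\Omega .
\]
A star denotes the replacement $\kappa\to-\kappa$. Thus $L^*$ is the adjoint of $L$ for the weight $e^{-U}$.

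Two facts make our estimates uniform in $\kappa$. The precession term annihilates functions of $U$. Also, $\{f,g\}d\Omega$ has the same form in all coordinates of the same orientation.

{\it Conventions}: Constants $c,C>0$ and the constants in $O(\cdot)$ depend only on $\mathcal K$ and on fixed test functions. The sign $\simeq$ means that the ratio tends to $1$. To prove a uniform limit it suffices to take any sequence of parameters with $\sigma\to\infty$ and prove it along a subsequence. We use this freely.

\subsection{Normal form near axial symmetry}

Let $b_\perp$ be small and put $y=b_\perp\cos\phi$. The Morse lemma with parameters gives, near $x=-b_\parallel$,
\[
 W=W_*(y)+\tilde x(x,y)^2,\qquad \tilde x(x,0)=x+b_\parallel,\qquad W_*'(0)=2(1-b_\parallel^2)^{1/2}.
\]
Hence $2\xi=\sigma[W_*(b_\perp)-W_*(-b_\perp)]$, and $\xi\simeq2\sigma b_\perp(1-b_\parallel^2)^{1/2}$ as $b_\perp\to0$. Define $p=\sqrt{2\sigma}\,\tilde x$ and an angle $\varphi$ by
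\[
 \tan^2\frac\varphi2=\frac{W_*(b_\perp)-W_*(y)}{W_*(y)-W_*(-b_\perp)} .
\]
The right side is $\tan^2(\phi/2)$ times a ratio of divided differences of $W_*$. This ratio is smooth and equals $1+O(b_\perp)$ in $C^1$. So $\varphi$ is a smooth angle, equal to $\phi+O(b_\perp)$ in $C^1$. (For $b_\perp=0$ take $\varphi=\phi$.) We now have exactly
\begin{equation}
 U=\xi(1-\cos\varphi)-\frac{p^2}{2},\qquad
 \{f,g\}d\Omega=(f_pg_\varphi-f_\varphi g_p)\,dp\,d\varphi .
 \label{normal}
\end{equation}
We label the wells so that $p>0$ in $\mathcal W_1$. On the set $U\ge-K$ we have $x+b_\parallel=O(\rho)$, where $\rho=(b_\perp+K/\sigma)^{1/2}$. For small $\rho$ it follows that
\begin{equation}
 |\nabla f|^2d\Omega=[1+O(\rho)]\,(wf_p^2+w^{-1}f_\varphi^2)\,dp\,d\varphi .
 \label{metric}
\end{equation}

Finally we fix $d>0$, depending only on $\mathcal K$, such that both wells are deeper than $3d\sigma$ and
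\begin{equation}
 |\nabla U|^2\ge c\,\sigma|U|\qquad\text{for }-d\sigma\le U\le0 .
 \label{grad}
\end{equation}
For small $b_\perp$ this follows from Eqs.~(\ref{normal}) and (\ref{metric}). Otherwise it follows from the nondegeneracy of the saddle point.

\section{Conductance of the barrier}
\label{sec:cond}

\subsection{Basic identities}

For $0<K\le d\sigma$ the set $\Omega_K=\{U\ge-K\}$ is an annulus with boundary curves $\Gamma_i\subset\mathcal W_i$. Let $Lq_K=0$ in $\Omega_K$, with $q_K=1$ on $\Gamma_1$ and $q_K=0$ on $\Gamma_2$. Extend $q_K$ by these constants. The {\it conductance}, or capacity~\cite{LMS}, is
\[
 G_K=a(q_K,q_K)=\int e^{-U}|\nabla q_K|^2d\Omega .
\]
We omit the suffix when $K=d\sigma$.

The tangential derivative of $q_K$ vanishes on the boundary. So for Lipschitz $f$, Green's formula gives $a(q_K,f)=\oint e^{-U}f\,\partial_nq_K\,dl$. By the maximum principle $\partial_nq_K$ has a fixed sign on each $\Gamma_i$. Taking $f=1$ and $f=q_K$ shows that the two total fluxes are $\pm G_K$. Therefore
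\begin{equation}
 a(q_K,f)=G_K\big(\langle f\rangle_1-\langle f\rangle_2\big),
 \label{Green}
\end{equation}
where $\langle\cdot\rangle_i$ is an average with respect to a probability measure on $\Gamma_i$. The starred version holds for $a(f,q_K^*)$. Applying both to $a(q_K,q_K^*)$ shows that $G_K$ is even in $\kappa$.

By Eq.~(\ref{grad}) and $|\nabla^2U|\le C\sigma$, there is a constant $K_0$ such that
\[
 Le^{3U/4}=\tfrac34e^{3U/4}\big(\nabla^2U-\tfrac14|\nabla U|^2\big)<0\qquad\text{for }-d\sigma\le U\le-K_0 .
\]
Since $0\le q\le1$, the maximum principle yields
\begin{equation}
 1-q\le Ce^{3U/4}\ \text{ in }\mathcal W_1,\qquad q\le Ce^{3U/4}\ \text{ in }\mathcal W_2 ,
 \label{layer}
\end{equation}
and the same for $q^*$. We have $G=a(q_K,q^*)$ by the starred identity. Equation (\ref{Green}) then gives
\begin{equation}
 G=G_K\,[1+O(e^{-3K/4})].
 \label{indep}
\end{equation}

We shall need rough bounds as well. Let $f_0=\zeta_0(U)$ in $\mathcal W_1$ and $f_0=0$ elsewhere. Here $\zeta_0$ is smooth, equal to $1$ for $U\le-2$ and to $0$ for $U\ge-1$. Then $Lf_0=L^*f_0$ does not contain $\kappa$, and
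\begin{equation}
 G=a(q,f_0)=\int e^{-U}(1-q)\,Lf_0\,d\Omega .
 \label{flux}
\end{equation}
The coarea formula gives $G\le C\sigma$. On each meridian with $|\phi|\le\sigma^{-1/2}$, the function $q$ rises from $0$ to $1$ along an arc on which $U\le1$, away from the poles. Hence $G\ge c\sigma^{-1/2}$.

\subsection{The relaxation length}

Let $B<0$. The modes of Eq.~(\ref{FP}) decay as $e^{-\epsilon z}$, and the light switches slowly between the two wells.

{\bf Proposition 1.} {\it For large $\sigma$, the nonzero eigenvalue with the least real part is real, and}
\begin{equation}
 \epsilon_1=\frac h2\Big(\frac1{Z_1}+\frac1{Z_2}\Big)G\,[1+O(e^{-c\sigma})].
 \label{eps}
\end{equation}
{\it The other nonzero eigenvalues satisfy ${\rm Re}\,\epsilon\ge he^{-o(\sigma)}$. Both statements are uniform in $b\in\mathcal K$ and $\mu>0$.}

The relaxation length is $1/\epsilon_1$. Relations of this type are standard at fixed damping. The uniformity in $\mu$ is proved in Appendix~\ref{app:spec}.

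\subsection{Diffusion of the rotation angle}

Let $B>0$, so that $H/T=-U$. The annulus $\Omega_{d\sigma}$ is now a valley, around which the Stokes vector wanders. Let $\Phi(z)$ be the accumulated angle around it. When the two excluded caps contain the poles, $\Phi$ may be taken as the azimuth, which is twice the angle of optical rotation.

To define the winding, we add to $H$ a hard wall at the edges of the caps, whose Boltzmann weight is exponentially small. The wall force enters the drift through the factor $1+\kappa J$, like any other force. The backward operator, apart from the factor $h/2$, and the boundary condition are therefore
\[
 \tilde Lf=e^{-U}\nabla\cdot[e^{U}(1-\kappa J)\nabla f],\qquad {\bf n}\cdot(1-\kappa J)\nabla f=0 .
\]
The equilibrium density is $e^U/\tilde Z$, with $\tilde Z=\int_{\Omega_{d\sigma}}e^Ud\Omega$.

{\bf Proposition 2.} {\it For all $\sigma$ and $\mu$,}
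\begin{equation}
 D_{\rm rot}\equiv\lim_{z\to\infty}\frac{\langle[\Phi(z)-\Phi(0)]^2\rangle}{2z}
 =\frac h2\,\frac{4\pi^2(1+\kappa^2)}{\tilde Z\,G}.
 \label{Drot}
\end{equation}

{\it Proof}: The field $e^{-U}(1+\kappa J)\nabla q^*$ is divergence free and carries the flux $G$. Hence
\[
 \nabla g=\frac{2\pi}{G}e^{-U}J(1+\kappa J)\nabla q^*
\]
defines a function $g$ with period $\pm2\pi$, which differs from $\pm\Phi$ by a bounded function. Moreover
\[
 e^U(1-\kappa J)\nabla g=\frac{2\pi(1+\kappa^2)}{G}J\nabla q^*
\]
is divergence free and tangent to the boundary. Thus $g({\bf S}(z))$ is a martingale, with quadratic variation $h\int|\nabla g|^2dz$. The equilibrium average of $|\nabla g|^2$ is $4\pi^2(1+\kappa^2)/\tilde ZG$, and Eq.~(\ref{Drot}) follows. $\square$

\section{The application to the optical gyration}
\label{sec:app}

It remains to evaluate $G$. Three expressions enter the result.

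(I) The first is the turnover expression of Refs.~\cite{Mel,MM,CGM,Dej}. Let $c_+$ and $-c_-$ be the Hessian eigenvalues of $U$ at the saddle point, and put
\[
 m=\frac{c_+-c_-}{2\sqrt{c_+c_-}},\qquad \nu=\sqrt{1+m^2+\kappa^2}-m,\qquad
 \ell_i=\oint_{\partial\mathcal W_i}|\nabla U|\,dl,\qquad \delta_i=\mu\ell_i .
\]
Then
\begin{equation}
 G_{\rm M}=\nu\,\frac{A(\delta_1)A(\delta_2)}{A(\delta_1+\delta_2)},\qquad
 \ln A(\delta)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln[1-e^{-\delta(\tau^2+1/4)}]}{\tau^2+1/4}\,d\tau .
 \label{GM}
\end{equation}
The factor $A$ satisfies $A(\infty)=1$ and $A(\delta)\simeq\delta$ as $\delta\to0$.

(II) Let $D(\xi,\eta)=\lim_{t\to\infty}\langle[\varphi(t)-\varphi(0)]^2\rangle/2t$ be the diffusion constant of the Brownian pendulum
\begin{equation}
 \ddot\varphi+\eta\dot\varphi-\xi\sin\varphi=\sqrt{2\eta}\,\times(\text{unit white noise}).
 \label{pend}
\end{equation}
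This well studied function equals the linear mobility and is given by a matrix continued fraction~\cite{Risken}. With $I_0$ the modified Bessel function, put
\begin{equation}
 G_{\rm P}=\frac{\sqrt{2\pi}\,\kappa}{e^{\xi}I_0(\xi)\,D(\xi,\eta)} .
 \label{GP}
\end{equation}

(III) The third expression will turn out to be the common limit of the other two:
\[
 G_0=\kappa\left(\sqrt{1+\frac{\eta^2}{4\xi}}+\frac{\eta}{2\sqrt\xi}\right)
 \frac{A(8\eta\sqrt\xi)^2}{A(16\eta\sqrt\xi)} .
\]

{\bf Theorem.} {\it As $\sigma\to\infty$, uniformly in $b\in\mathcal K$ and $0<\mu<\infty$,}
\begin{equation}
 G\simeq\mathcal G\equiv\frac{G_{\rm M}\,G_{\rm P}}{G_0},
 \label{main}
\end{equation}
{\it where $G_{\rm M}/G_0=1$ for $b_\perp=0$. Consequently}
\[
 \epsilon_1\simeq\frac h2\Big(\frac1{Z_1}+\frac1{Z_2}\Big)\mathcal G\quad(B<0),\qquad
 D_{\rm rot}\simeq\frac{2\pi^2h(1+\mu^{-2})}{\tilde Z\,\mathcal G}\quad(B>0).
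\]
{\it For small $b_\perp$ one has the quantitative form, uniform in $\mu$,}
\begin{equation}
 G=G_{\rm P}\Big[1+O\Big(\sqrt{b_\perp+\sigma^{-1}\ln\sigma}\Big)\Big].
 \label{weak}
\end{equation}

The proof occupies the next three subsections.

\subsection{Weak linear birefringence: The Brownian pendulum}

In the coordinates (\ref{normal}), the function $E=-U=p^2/2+V$, with $V=\xi(\cos\varphi-1)$, is the energy of the pendulum (\ref{pend}). Its generator and partition function are
\[
 \mathcal L=p\partial_\varphi-V'\partial_p+\eta(\partial_p^2-p\partial_p),\qquad
 Z_{\rm P}=\int e^{-E}dp\,d\varphi=(2\pi)^{3/2}e^\xi I_0(\xi).
\]
We use two known facts. The equation $\mathcal L\chi=-p$ has a smooth solution, periodic in $\varphi$, all of whose derivatives grow at most polynomially in $p$ (Theorem 2.2 of Ref.~\cite{LMSt}). In terms of this solution~\cite{HP},
\[
 Z_{\rm P}D=\int e^{-E}p\chi=\eta\int e^{-E}\chi_p^2 .
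\]

{\it The conjugate function}: For $g=\varphi+\chi$, the equation $\mathcal Lg=0$ reads
\[
 \partial_p[e^{-E}(\eta g_p-g_\varphi)]+\partial_\varphi[e^{-E}g_p]=0 .
\]
We may therefore define $f$ by
\begin{equation}
 Nf_p=e^{-E}g_p,\qquad Nf_\varphi=e^{-E}(g_\varphi-\eta g_p),\qquad N=Z_{\rm P}D/2\pi .
 \label{conj}
\end{equation}
The period of $f$ in $\varphi$ is independent of $p$ and vanishes as $p\to\infty$, so $f$ is single valued. It tends to constants as $p\to\pm\infty$. Their difference is $(2\pi N)^{-1}\int e^{-E}\chi_p=1$, and we take them to be $1$ and $0$. Eliminating $g$ gives
\begin{equation}
 \mathcal Nf\equiv\eta(f_{pp}+pf_p)+pf_\varphi-V'f_p=0 .
 \label{Nf}
\end{equation}
Up to scaling and a reflection, this is Eq.~(28) of Ref.~\cite{GKCC}. Equation (\ref{conj}) solves it for all $\xi$ and $\eta$.

We need three properties of $f$. First, $\mathcal Ne^U=-\eta e^U<0$, so the weak maximum principle applies. It gives $0\le f\le1$. On the set $U<0$ it then gives $1-f\le e^U$ for $p>0$, and $f\le e^U$ for $p<0$. Second, Eq.~(\ref{conj}) and $w=\kappa\eta$ imply
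\[
 w\int e^{-U}f_p^2=\frac{\kappa Z_{\rm P}D}{N^2}=\frac{2\pi\kappa}{N}=G_{\rm P}.
\]
Third, Appendix~\ref{app:der} shows that for every $\eta>0$
\begin{equation}
 \int e^{-U}f_\varphi^2\le7\xi\int e^{-U}f_p^2 .
 \label{seven}
\end{equation}
Since $\xi/w^2=O(b_\perp)$, this gives $w^{-1}\int e^{-U}f_\varphi^2\le Cb_\perp G_{\rm P}$.

{\it Comparison with the sphere}: Take $K=\ln\sigma$ and insert $f$ into Eq.~(\ref{Green}). The right side is $G_K[1+O(e^{-K})]$. On the left side we use Eq.~(\ref{metric}) and drop the term containing $w^{-1}$. By the Schwarz inequality and the last two properties, the error is $O(\rho)\sqrt{G_KG_{\rm P}}$. The precession term is unchanged, however large $\kappa$ may be. Writing $q$ for $q_K$, what remains is
\[
 \kappa\int e^{E}\big[q_p(\eta f_p+f_\varphi)-q_\varphi f_p\big]
 =\frac\kappa N\int(q_pg_\varphi-q_\varphi g_p)=\frac{2\pi\kappa}{N}=G_{\rm P}.
\]
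Here the periodic part $\chi$ of $g$ contributes nothing, because $q$ is constant for large $|p|$. Thus
\[
 G_K[1+O(\sigma^{-1})]=G_{\rm P}+O(\rho)\sqrt{G_KG_{\rm P}} .
\]
Together with Eq.~(\ref{indep}), this proves Eq.~(\ref{weak}).

\subsection{Developed saddle point: The turnover}

We now show that, uniformly in $\mu$,
\begin{equation}
 G\simeq G_{\rm M}\qquad\text{if }b_\perp\text{ is bounded away from }0 .
 \label{turn}
\end{equation}
Here $\ell_i$ is of order $\sigma$, and $\nu$ is of order $1+\kappa$. Along a subsequence, $\sigma/(1+\kappa)$ either stays bounded or tends to infinity. The first case is treated in Appendix~\ref{app:WH}. In the second, $\delta_i\to\infty$, and we must show that $G\simeq\nu$. We use the error function of Kramers~\cite{Kramers}, with a cutoff adapted to large $\kappa$.

Choose Morse coordinates with $U=x_1x_2$, in which the principal axes at the saddle point are the diagonals and $\mathcal W_1$ is the quadrant $x_1>0>x_2$. Their orientation is immaterial, since $G$ is even in $\kappa$. At the saddle point,
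\[
 |\nabla f|^2d\Omega=[n(f_{x_1}^2+f_{x_2}^2)+2mf_{x_1}f_{x_2}]\,dx_1dx_2,\qquad n=\sqrt{1+m^2}.
\]
Define $t\ge1$ by $nt^2=\kappa+\sqrt{\kappa^2+n^2}$, so that $t^2$ is of order $\nu$. Put
\[
 u=\frac{tx_1-x_2/t}{\sqrt2},\qquad v=\frac{tx_1+x_2/t}{\sqrt2},\qquad K=(\sigma/t^2)^{1/4}\to\infty .
\]
Then $U=(v^2-u^2)/2$. With the metric frozen at the saddle point, direct substitution gives, for any $q$ and any $F=F(u)$,
\begin{equation}
 (\nabla q\cdot\nabla F+\kappa\{q,F\})\,d\Omega=\nu F'(u)\,q_u\,du\,dv .
 \label{frozen}
\end{equation}
The box $|tx_1|,|x_2/t|\le K$ has diameter $O(1/K)$ on the sphere. In it the frozen metric is correct up to a factor $1+O(1/K)$.

Let $F$ be odd, with $F'\propto e^{-u^2/2}$ for $|u|\le K/2$, and $F=\pm\frac12$ for $\pm u\ge K/2$. The strip $-K\le U\le K+1$ leaves the box where $|u|>K/2$. So $F$ extends to the strip by the value $+\frac12$ along $\partial\mathcal W_1$ and $-\frac12$ along $\partial\mathcal W_2$. Let $\zeta(U)$ fall smoothly from $1$ to $0$ between $U=K$ and $U=K+1$. On $\Gamma_1$ and $\Gamma_2$ we have $|u|\ge\sqrt{2K}$ inside the box. Equation (\ref{Green}) therefore gives $a(q_K,\zeta F)\simeq G_K$.

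We next evaluate the same form directly. The symmetric term containing $\nabla\zeta$ is at most
\[
 C(G_K\,\sigma e^{-K})^{1/2}=o(\sqrt{G_K\nu}),
\]
because $\sigma=K^4t^2$. The precession term containing $\nabla\zeta$ equals $-\kappa\int e^{-U}q_K\{F,\zeta\}d\Omega$ after integration by parts. This is $O(\kappa e^{-K})$, since $F$ has total variation $2$ on each level curve.

The terms containing $\nabla F$ are supported in the box. Equation (\ref{frozen}) with $q=F$ shows that $\int e^{-U}\zeta^2|\nabla F|^2d\Omega\le C\nu$. Freezing the metric thus costs $O(1/K)\sqrt{G_K\nu}$, and leaves
\[
 \nu\,[1+o(1)]\int\frac{e^{-v^2/2}}{\sqrt{2\pi}}\left(\int_{-K/2}^{K/2}\zeta\,\partial_uq_K\,du\right)dv .
\]
For $v^2\le2K$ we have $\zeta=1$ on the whole segment, and its ends lie in $U\le-K$. The inner integral is then $1$. For other $v$ it is bounded, by integration by parts. Hence
\[
 G_K[1+o(1)]=\nu[1+o(1)]+o(\sqrt{G_K\nu}),
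\]
and Eq.~(\ref{indep}) gives $G\simeq\nu$.

\subsection{The uniform formula}

{\it The limit $b_\perp\to0$}: The quantities $\ell_i/w\sqrt\xi$ and $m\sqrt\xi/w$ depend only on $b$. By Eqs.~(\ref{normal}) and (\ref{metric}), and since $\xi/w^2\to0$,
\[
 \ell_i\simeq w\int_0^{2\pi}2\sqrt\xi\,\sin\frac\varphi2\,d\varphi=8w\sqrt\xi,\qquad
 m\simeq-\frac{w}{2\sqrt\xi}\to-\infty .
\]
For $r\ge1$ and $y>0$ we have $1\le(1-e^{-ry})/(1-e^{-y})\le r$. Hence $1\le A(r\delta)/A(\delta)\le r$. It follows that
\begin{equation}
 G_{\rm M}\simeq G_0\qquad(b_\perp\to0),\ \text{uniformly in }\sigma\text{ and }\mu .
 \label{over1}
\end{equation}

{\it The limit $\xi\to\infty$}: The ratio $G_{\rm P}/G_0$ depends only on $\xi$ and $\eta$. Fix $b_\parallel=0$ and a small $b_\perp>0$. Every pair $(\xi,\eta)$ is realized by some $(\sigma,\mu)$, with $\sigma$ proportional to $\xi$. Write
\[
 \frac{G_{\rm P}}{G_0}=\frac{G_{\rm P}}{G}\cdot\frac{G}{G_{\rm M}}\cdot\frac{G_{\rm M}}{G_0}.
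\]
By Eqs.~(\ref{weak}), (\ref{turn}) and (\ref{over1}), the quantity $\limsup_{\xi\to\infty}\sup_\eta|G_{\rm P}/G_0-1|$ is bounded by a number that vanishes with $b_\perp$. It does not depend on $b_\perp$, so it is zero:
\begin{equation}
 G_{\rm P}\simeq G_0\qquad(\xi\to\infty),\ \text{uniformly in }\eta .
 \label{over2}
\end{equation}

Now take any sequence with $\sigma\to\infty$ along which $b$ converges. If $b_\perp\to0$, Eqs.~(\ref{weak}) and (\ref{over1}) give $G\simeq\mathcal G$. Otherwise $\xi\to\infty$, and Eqs.~(\ref{turn}) and (\ref{over2}) give the same. With Propositions 1 and 2, this proves the theorem. $\square$

\subsection{Discussion of the rates}

{\it Pure gyration}: For $\gamma=0$ we have $\xi=2\sigma b_\perp$, $m=(2b_\perp-1)/[2\sqrt{b_\perp(1-b_\perp)}]$ and $\delta_1=\delta_2$. Laplace's method for $Z_i$ gives
\[
 \epsilon_1\simeq\frac{h\sigma}{\pi}\sqrt{1-b_\perp^2}\;e^{-\sigma(1-b_\perp)^2}\,\mathcal G .
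\]
At $b_\perp=0$ we have $D=1/\eta$ and $\mathcal G=2\sqrt{\pi\sigma}$, which is Brown's axial rate~\cite{Brown63}. The turnover formula alone does not reproduce it. As $\xi\to0$, the ratio $G_0/G_{\rm P}$ tends to $4\eta/\sqrt{2\pi}$, which can be arbitrarily large or small.

{\it The crossover from rotation to gyration}: Let $\sigma\to\infty$ with $\xi$ bounded. Then $Z_i(\xi)\simeq e^{-\xi}Z_i(0)$, and Eq.~(\ref{weak}) takes the form
\begin{equation}
 \frac{\epsilon_1(\xi)}{\epsilon_1(0)}\simeq X(\xi,\eta)\equiv\frac{1}{\eta D(\xi,\eta)\,I_0(\xi)}
 \qquad\text{for all }\eta .
 \label{cross}
\end{equation}
Hairer and Pavliotis~\cite{HP} proved that $\eta D$ lies between its limits at $\eta\to0$ and $\eta\to\infty$. In our units their result reads
\[
 \frac{8\pi^2}{Z_{\rm P}}\int_0^\infty\frac{e^{-E}dE}{S(E)}\le\eta D\le\frac1{I_0(\xi)^2},\qquad
 S(E)=\int_0^{2\pi}\sqrt{2E+2\xi(1-\cos\varphi)}\,d\varphi .
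\]
Jensen's inequality gives $S(E)\le2\pi\sqrt{2(E+\xi)}$. We obtain
\begin{equation}
 I_0(\xi)\le X(\xi,\eta)\le\frac{e^\xi}{2\sqrt{2\pi}}\left[\int_0^\infty\frac{e^{-E}dE}{S(E)}\right]^{-1}
 \le\frac1{{\rm erfc}\sqrt\xi}.
 \label{bounds}
\end{equation}
The lower bound is attained as $\eta\to\infty$ and agrees with Ref.~\cite{GKCC}. The quadrature is the exact limit as $\eta\to0$.

Equation (\ref{bounds}) corrects two conclusions of Ref.~\cite{GKCC}. The weak--damping approximation found there is $(2^{3/2}/\pi)/{\rm erfc}\sqrt\xi$ for $\xi>0$, with an acknowledged jump at $\xi=0$. The exact limit has no jump. It was also inferred there, from second--order perturbation theory, that the rate departs essentially from its axial value in a further crossover at $\eta\sim\xi^2\ll1$. Equation (\ref{bounds}) excludes this, since $1\le X\le1+O(\sqrt\xi)$ for every $\eta$.

{\it Remark}: Equation (\ref{over2}) also proves the known turnover formula for diffusion in a cosine potential~\cite{MelRep}. As $\xi\to\infty$, uniformly in the friction,
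\[
 D\simeq2\pi\sqrt\xi\,e^{-2\xi}\left(\sqrt{1+\frac{\eta^2}{4\xi}}-\frac{\eta}{2\sqrt\xi}\right)
 \frac{A(16\eta\sqrt\xi)}{A(8\eta\sqrt\xi)^2}.
\]

\section{Summary}

The slow stochastic motion of the Stokes parameters has been determined in the presence of optical gyration. One conductance gives both the relaxation length for $B<0$ and the diffusion constant of the rotation angle for $B>0$. Formula (\ref{main}) for this conductance is asymptotically exact, uniformly in the dissipation and down to exact axial symmetry. The two--parameter crossover between rotation and gyration is given by Eq.~(\ref{cross}).

The analysis is restricted to weak noise. It does not cover the edge of the Stoner--Wohlfarth region, where one well disappears, or its exterior. For $B>0$ we have treated the rotation angle and not the relaxation spectrum. No rate of convergence has been obtained for Eq.~(\ref{turn}).

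\appendix

\section{The slow eigenvalue}
\label{app:spec}

We prove Proposition 1. Norms and inner products carry the weight $e^{-U}$. We work along a sequence on which $U/\sigma$ converges uniformly to a function $u$.

{\it Gap above two modes}: We use a path argument in the manner of Ref.~\cite{HKS}. Fix $r>0$. The only local minima of $u$ are the two well bottoms. So every point is joined to one of them by a smooth path on which $u$ exceeds its starting value by less than $r$.

Cover the sphere by finitely many equal discs, so small that $u$ varies by less than $r$ on any disc of that size. Carry each disc rigidly along the path of its center. It ends on one of two discs $\Delta_1,\Delta_2$ centered at the minima.

Suppose that $v$ has zero unweighted mean on $\Delta_1$ and on $\Delta_2$. Integrate along the paths and apply the Poincar\'e inequality in $\Delta_i$. This bounds $\int v^2d\Omega$ over each disc by $C_r\int|\nabla v|^2d\Omega$ over the tube it sweeps. For large $\sigma$, the weight on the disc is at most $e^{4r\sigma}$ times the weight anywhere in the tube. Hence $\|v\|^2\le C_re^{4r\sigma}\|\nabla v\|^2$. By the min--max principle, the third eigenvalue of $-L$ at $\kappa=0$ is at least $e^{-o(\sigma)}$.

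Let $f$ be $f_0$ minus its weighted mean, and put $Z_*=Z_1Z_2/(Z_1+Z_2)\ge ce^{2d\sigma}$. Then
\[
 \|f\|^2=Z_*+O(1),\qquad a(f,f)+\|Lf\|\le C\sigma^2 .
\]
The Rayleigh quotient of $f$ is exponentially small, so $f/\|f\|$ is exponentially close to the second eigenfunction at $\kappa=0$. Therefore, on the space $\mathcal H$ orthogonal to $1$ and $f$,
\[
 {\rm Re}\,a(\bar v,v)=\|\nabla v\|^2\ge\Lambda\|v\|^2,\qquad\Lambda=e^{-o(\sigma)}\le1,
\]
with $\Lambda$ independent of $\kappa$.

{\it Reduction to one equation}: Let ${\rm Re}\,\omega\le\Lambda/2$. The compression of $-L^*-\omega$ to $\mathcal H$ has an inverse $\mathcal R_\omega$ of norm at most $2/\Lambda$. We let $\mathcal R_\omega$ include the projection onto $\mathcal H$. A mean--zero eigenfunction of $-L^*$ with eigenvalue $\omega$ must be a multiple of $\psi=f+v$, where $v=\mathcal R_\omega Lf$. It exists if and only if
\[
 \omega=\|f\|^{-2}\,[a(f,f)-\langle Lf,\mathcal R_\omega Lf\rangle].
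\]
On this half plane the right side and its Lipschitz constant are at most $e^{-2d\sigma+o(\sigma)}$. So there is exactly one root $\omega_1$, and it is real by uniqueness. The equation for $v$ gives $\|v\|+\|\nabla v\|\le e^{o(\sigma)}$.

{\it Value of the root}: Put $k=q-1_{\mathcal W_1}$ and $\tilde q=1_{\mathcal W_1}+\zeta_1(U)k$. Here $\zeta_1$ rises smoothly from $0$ to $1$ between $U=-d\sigma+1$ and $U=-d\sigma+2$. We have
\[
 \omega_1\langle\tilde q,\psi\rangle=a(\tilde q,f)+a(\tilde q,v),
\]
and $a(\tilde q,f)=G$ by Eq.~(\ref{flux}). Since $L\tilde q=kL\zeta_1+2\nabla\zeta_1\cdot\nabla k$, integration by parts gives
\[
 a(\tilde q,v)=\int e^{-U}k\,(vL\zeta_1+2\nabla v\cdot\nabla\zeta_1)\,d\Omega .
\]
No factor $\kappa$ appears here. By Eq.~(\ref{layer}), $e^{-U}k^2\le Ce^{-d\sigma/2}$ on the support of $\nabla\zeta_1$. Hence $|a(\tilde q,v)|\le e^{-d\sigma/4+o(\sigma)}$.

Equation (\ref{layer}) also gives $\|\tilde q-f_0\|\le C$, so that $\langle\tilde q,\psi\rangle=Z_*+O(\sqrt{Z_*})$. Using $G\ge c\sigma^{-1/2}$, we find $\omega_1=(G/Z_*)[1+O(e^{-d\sigma/5})]$. This is Eq.~(\ref{eps}).

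\section{The derivative estimate}
\label{app:der}

We prove Eq.~(\ref{seven}) by a commutator argument of the type used in Ref.~\cite{HP}. Put $u=f_p$ and $v=f_\varphi$, and use the weight $e^E$ on the cylinder. By Eq.~(\ref{conj}), $u$, $v$ and their derivatives are bounded by polynomials times $e^{-E}$. This justifies the integrations by parts
\[
 \langle g,\mathcal Nk\rangle+\langle k,\mathcal Ng\rangle=-2\eta\langle g_p,k_p\rangle,\qquad
 \|k_p\|^2=\|k\|^2+\|k_p+pk\|^2
\]
for $g,k\in\{u,v\}$. Differentiating Eq.~(\ref{Nf}) gives $\mathcal Nu=-\eta u-v$ and $\mathcal Nv=V''u$. Hence
\begin{align*}
 \eta\|u_p\|^2&=\eta\|u\|^2+\langle u,v\rangle,\\
 \eta\|v_p\|^2&=-\langle V''u,v\rangle\le\xi\|u\|\|v\|,\\
 \|v\|^2&=2\eta\langle u_p,v_p\rangle-\eta\langle u,v\rangle+\langle V''u,u\rangle .
\end{align*}
The first line and $\|u_p\|\ge\|u\|$ imply $\langle u,v\rangle\ge0$. The second line and $\|v_p\|\ge\|v\|$ imply $\eta\|v\|\le\xi\|u\|$. This settles the case $\xi=0$. Multiplying the first two lines, we get
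\[
 \eta^2\|u_p\|^2\|v_p\|^2\le\xi^2\|u\|^4+\xi\|u\|^2\|v\|^2 .
\]
For $r=\|v\|^2/\xi\|u\|^2$, the third line now gives $r\le1+2\sqrt{1+r}$. Therefore $r\le3+2\sqrt3<7$.

\section{The boundary layer at the separatrix}
\label{app:WH}

We prove Eq.~(\ref{turn}) when $\kappa\ge c\sigma$. Then $\nu\simeq\kappa$, and we may assume that $b$, $\ell_i/\sigma$ and $\delta_i$ converge. The limits of $\delta_1$ and $\delta_2$ are both positive or both zero.

The energy--action coordinates and the Wiener--Hopf solution below are those of Mel'nikov~\cite{Mel,MM}. Related layers occur in cellular flows~\cite{Childress,Koralov}. What we add is the proof that the conductance converges to the flux of this layer.

{\it Passage to the limit}: Near the lobe $\partial\mathcal W_i$, and away from the saddle point, use coordinates $(U,\vartheta)$. On the lobe, $\vartheta=\ell_i^{-1}\int|\nabla U|dl$ runs from $0$ to $1$, starting at the saddle point, with $\{U,\vartheta\}>0$. It is extended off the lobe smoothly and independently of $\sigma$. On compact subsets of $\mathbb R\times(0,1)$,
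\[
 \{U,\vartheta\}d\Omega=dU\,d\vartheta,\qquad|\nabla U|^2d\Omega\simeq\ell_i\,dU\,d\vartheta .
\]
Since $0\le q\le1$, a subsequence of $q$ converges weakly$^*$ in these coordinates to bounded functions $F_i(U,\vartheta)$. They inherit the bounds (\ref{layer}).

A level curve with $U<0$ returns from $\vartheta=1$ to $\vartheta=0$ on the same lobe. One with $U>0$ passes to the other lobe. Take smooth test functions $\Psi_i(U,\vartheta)$ of compact support in $U$, independent of $\vartheta$ near $\vartheta=0$ and $1$. Require their end values to match according to this rule, and to vanish near $U=0$. Such a pair defines a smooth function $\Psi$ on the sphere. We also allow $\Psi$ to be any smooth compactly supported function of $U$ alone. In both cases
\[
 L^*\Psi=|\nabla U|^2(\Psi_{UU}-\Psi_U)-\kappa\{U,\vartheta\}\Psi_\vartheta+O(\sigma),\qquad
 \int e^{-U}q\,L^*\Psi\,d\Omega=0 .
\]
The remainder contributes $o(\sigma)$, because the support has area $o(1)$. In a small disc of radius $r$ about the saddle point, $\Psi$ depends on $U$ only, and the first term contributes $O(r^2\sigma)$. Dividing by $\kappa$, and letting $\sigma\to\infty$ and then $r\to0$, we obtain
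\begin{equation}
 \sum_i\int\!\!\int e^{-U}F_i\,[\delta_i(\partial_U^2-\partial_U)\Psi_i-\partial_\vartheta\Psi_i]\,dU\,d\vartheta=0 .
 \label{limit}
\end{equation}
Here and below $\delta_i$ denotes its limit.

When $\Psi$ depends on $U$ only, the term with $\kappa$ is absent, and we may divide by $\sigma$ instead. Such test functions in $\mathcal W_1$ show that $\bar F_1=\int_0^1F_1d\vartheta$ satisfies $\bar F_1''=\bar F_1'$ for $U<0$. By Eq.~(\ref{layer}), $1-\bar F_1=c_1e^U$ there, for some constant $c_1$. The same limit in Eq.~(\ref{flux}) gives
\begin{equation}
 \frac{G}{\ell_1}\to\int c_1e^U(e^{-U}\zeta_0')'\,dU=c_1 .
 \label{c1}
\end{equation}

{\it The case $\delta_i=0$}: Equation (\ref{limit}) shows that $F_i$ is independent of $\vartheta$, and that $F_1=F_2$ for $U>0$. Let $\pi_i=\lim\ell_i/(\ell_1+\ell_2)$. Test functions of $U$ alone show that $F=\pi_1F_1+\pi_2F_2$ satisfies $F''=F'$ on the whole line. Being bounded, $F$ is constant and equal to its value $\pi_1$ at $U=-\infty$. Thus $F_1=\pi_1$ for $U>0$.

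On compact sets, $\int\!\!\int q_U^2\,dU\,d\vartheta\le CG/\sigma\le C$. Hence $F_1$ is continuous at $U=0$, and $c_1=\pi_2$. We conclude that $G\simeq\ell_1\ell_2/(\ell_1+\ell_2)$. This is $\simeq G_{\rm M}$, because $A(\delta)\simeq\delta$.

{\it The case $\delta_i>0$}: By Eq.~(\ref{limit}), $F_i$ is a bounded solution of $\partial_\vartheta F_i+\delta_i(\partial_U^2-\partial_U)F_i=0$. Bounded solutions of the heat equation have weak$^*$ boundary values and are given by the heat kernel. So
\[
 F_i(\cdot,\vartheta)=P_{\delta_i(1-\vartheta)}F_i(\cdot,1),\qquad P_\delta=\exp[\delta(\partial_U^2-\partial_U)].
\]
The boundary terms of Eq.~(\ref{limit}) give $F_i(U,1)=F_i(U,0)$ for $U<0$, and $F_i(U,1)=F_{3-i}(U,0)$ for $U>0$. Put
\[
 y_1=1-F_1(\cdot,0),\qquad y_2=F_2(\cdot,0),\qquad j=(1-y_1-y_2)1_{U>0},\qquad y_-=(y_1+y_2)1_{U<0}.
\]
The matching conditions become $y_i=P_{\delta_i}(y_i+j)$.

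The transform $\hat y(s)=\int e^{-sU}y\,dU$ of each of these functions converges for $0<{\rm Re}\,s<3/4$. It turns $P_{\delta_i}$ into multiplication by $k_i=e^{-\delta_is(1-s)}$. Hence $\hat y_i=k_i\hat j/(1-k_i)$. Inserting this into $\hat y_1+\hat y_2=\hat y_-+1/s-\hat j$ gives
\[
 s\hat j=R(s)\,(1+s\hat y_-),\qquad R=\frac{(1-k_1)(1-k_2)}{1-k_1k_2}.
\]
On the line ${\rm Re}\,s=\frac12$, the function $\ln R$ is real, even, smooth and rapidly decreasing. Therefore $R(s)=R_+(s)R_+(1-s)$ on this line, where
\[
 \ln R_+(s)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\ln R(\frac12+i\tau)}{s-\frac12-i\tau}\,d\tau
\]
is analytic for ${\rm Re}\,s>\frac12$, and bounded and continuous up to the line.

The function $s\hat j/R_+(s)$ on the right half plane and the function $R_+(1-s)(1+s\hat y_-)$ on the left half plane agree on the line. They join into an entire function. It is $o(|s|)$ by the Riemann--Lebesgue lemma, so it is constant. Comparing its values at $s=0$ and $s=1$, we find
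\[
 \hat j(1)=R_+(1)^2=\frac{A(\delta_1)A(\delta_2)}{A(\delta_1+\delta_2)} .
\]

Finally, $1-\bar F_1=\int_0^1P_{\delta_1\tau}(y_1+j)\,d\tau$ has the transform $\hat j/[\delta_1s(1-s)]$. This transform also equals $c_1/(1-s)$ plus a function analytic for ${\rm Re}\,s>0$. The residues at $s=1$ give $\delta_1c_1=\hat j(1)$. By Eq.~(\ref{c1}), $G/\kappa\to\hat j(1)$, that is, $G\simeq G_{\rm M}$.

\begin{thebibliography}{99}
\bibitem{TK} S. Tsuchida and H. Kuratsuji, arXiv:1805.04964 (2018).
\bibitem{CK} W. T. Coffey and Yu. P. Kalmykov, J. Appl. Phys. {\bf 112}, 121301 (2012).
\bibitem{Brown63} W. F. Brown, Jr., Phys. Rev. {\bf 130}, 1677 (1963).
\bibitem{Brown79} W. F. Brown, Jr., IEEE Trans. Magn. {\bf 15}, 1196 (1979).
\bibitem{KG} I. Klik and L. Gunther, J. Stat. Phys. {\bf 60}, 473 (1990).
\bibitem{Mel} V. I. Mel'nikov, Physica A {\bf 130}, 606 (1985).
\bibitem{MM} V. I. Mel'nikov and S. V. Meshkov, J. Chem. Phys. {\bf 85}, 1018 (1986).
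\bibitem{CGM} W. T. Coffey, D. A. Garanin, and D. J. McCarthy, Adv. Chem. Phys. {\bf 117}, 483 (2001).
\bibitem{Dej} P. M. D\'ejardin, D. S. F. Crothers, W. T. Coffey, and D. J. McCarthy, Phys. Rev. E {\bf 63}, 021102 (2001).
\bibitem{GKCC} D. A. Garanin, E. C. Kennedy, D. S. F. Crothers, and W. T. Coffey, Phys. Rev. E {\bf 60}, 6499 (1999); arXiv:cond-mat/9903192, whose equation numbers we use.
\bibitem{LMS} C. Landim, M. Mariani, and I. Seo, Arch. Ration. Mech. Anal. {\bf 231}, 887 (2019).
\bibitem{LPM} D. Le Peutrec and L. Michel, Probab. Math. Phys. {\bf 1}, 3 (2020).
\bibitem{LS} J. Lee and I. Seo, Probab. Theory Relat. Fields {\bf 182}, 849 (2022).
\bibitem{LRS} S. Lee, M. Ramil, and I. Seo, arXiv:2503.12610 (2025).
\bibitem{Nectoux} B. Nectoux, arXiv:2612.22087 (2026).
\bibitem{Keller} J. B. Keller, J. Math. Phys. {\bf 5}, 548 (1964).
\bibitem{Dykhne} A. M. Dykhne, Sov. Phys. JETP {\bf 32}, 63 (1971).
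\bibitem{Milton} G. W. Milton, Phys. Rev. B {\bf 38}, 11296 (1988).
\bibitem{SW} E. C. Stoner and E. P. Wohlfarth, Philos. Trans. R. Soc. London A {\bf 240}, 599 (1948).
\bibitem{Risken} H. Risken, {\it The Fokker--Planck Equation}, 2nd ed. (Springer, Berlin, 1989), Chap. 11.
\bibitem{LMSt} B. Leimkuhler, C. Matthews, and G. Stoltz, IMA J. Numer. Anal. {\bf 36}, 13 (2016); arXiv:1308.5814. The theorem is credited there to Talay and Kopec.
\bibitem{HP} M. Hairer and G. A. Pavliotis, J. Stat. Phys. {\bf 131}, 175 (2008).
\bibitem{Kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{MelRep} V. I. Mel'nikov, Phys. Rep. {\bf 209}, 1 (1991).
\bibitem{HKS} R. A. Holley, S. Kusuoka, and D. W. Stroock, J. Funct. Anal. {\bf 83}, 333 (1989).
\bibitem{Childress} S. Childress, Phys. Earth Planet. Inter. {\bf 20}, 172 (1979).
\bibitem{Koralov} L. Koralov, Probab. Theory Relat. Fields {\bf 129}, 37 (2004).
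\end{thebibliography}

\end{document}
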